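\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\e}{\varepsilon}
\newcommand{\vip}{\vskip.14cm}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{A sharp gelation criterion for the Smoluchowski equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier proved that weak solutions to the Smoluchowski equation are gelling under an integral
condition on the values of the kernel near the diagonal. We show that this condition is also
necessary for diagonally dominant kernels that are $1$-homogeneous up to a slowly varying factor.
In particular, for $(x\land y)\log^\alpha(e+x\land y)$ and
$\sqrt{xy}\,[\log(e+x)\log(e+y)]^{\alpha/2}$, a weak solution with finite positive mass is gelling
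if and only if $\alpha>2$. The range $\alpha\in(1,2]$ had been left open.
For general kernels, we replace the integral condition by a strictly weaker one, which takes the
off-diagonal values into account, and we improve the dependence of the gelation time bound
on the initial condition.
\end{abstract}

\maketitle

\section{Introduction}

Consider a large population of clusters in which those of masses $x$ and $y$ merge at rate $K(x,y)$.
In the mean-field description, the concentration $f_t(x)$ of clusters of mass $x>0$ at time $t$
solves the Smoluchowski equation
\begin{equation}\label{ce}
\partial_t f_t(x)=\frac12\int_0^x K(y,x-y)f_t(y)f_t(x-y)\dd y-f_t(x)\int_0^\infty K(x,y)f_t(y)\dd y,
\end{equation}
see the surveys of Aldous \cite{a} and Lauren\c cot \cite{l}. Each merger preserves mass.
Nevertheless, when large clusters react fast enough, part of the mass reaches infinite size in finite
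time and $\int_0^\infty xf_t(x)\dd x$ decreases. One then speaks of {\it gelation}.

\vip

For $K(x,y)\geq(xy)^{\gamma/2}$ with $\gamma>1$, Jeon \cite{j} constructed gelling solutions, and
Escobedo-Mischler-Perthame \cite{emp} proved gelation for all solutions, together with decay rates for
the mass. Lauren\c cot \cite[Proposition 36]{l} treated product kernels with logarithmic corrections.
Andreis-Iyer-Magnanini \cite{aim} discovered, for the stochastic model, that a lower bound on $K$ near
the diagonal is enough. The best criterion of this type that we know of is due to Fournier
\cite[Theorem 3]{f}: if
\begin{equation}\label{F}
\int_{x_0}^\infty\frac{\dd a}{\sqrt{H(a)}}<\infty,\qquad\hbox{where}\quad H(a)=a\inf_{[a,ra]^2}K,
\end{equation}
for some $x_0>0$ and $r>1$, then every weak solution with finite mass and $f_0((x_0,\infty))>0$ is gelling.
Since then, Cristian-Niethammer-Vel\'azquez \cite{cnv} have proved instantaneous gelation for sum-type
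kernels of degree $\gamma>1$ vanishing on the diagonal, Kimura-Miyata \cite{km} have given criteria for gelation
and for mass conservation in terms of generalized moments, and Ali \cite{ali} has obtained a
criterion similar to \eqref{F} for the Oort-Hulst-Safronov equation.

\vip

Much less is known about the necessity of \eqref{F}. The two basic test cases are
\begin{equation}\label{two}
(x\land y)\log^\alpha(e+x\land y)\qquad\hbox{and}\qquad\sqrt{xy}\,[\log(e+x)\log(e+y)]^{\alpha/2}.
\end{equation}
Gelation is known for $\alpha>2$, its absence for $\alpha\leq1$, and the range $\alpha\in(1,2]$ is left open in
\cite[Section 3]{f}. Mass conservation up to $\alpha=2$ is proved in \cite[Proposition 6]{f} for
one particular kernel and for $f_0=\delta_1$. In that case the solution lives on the powers of $2$, as in
the diagonal model of Buffet-Pul\'e \cite{bp}, and obeys a maximum principle. On the other hand,
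\eqref{F} is not always necessary, because $(x+y)\log^\alpha(e+x\land y)$ is gelling for all $\alpha>1$
by \cite[Proposition 7]{f}.

\vip

Our main purpose is to turn Fournier's theorem into an equivalence. We consider kernels of order
$x\ell(x)$ near the diagonal, with $\ell$ slowly varying, for which $K(x,y)/[y\ell(y)]$ is bounded by
some positive power of $x/y$ when $x\leq y$. We prove that if \eqref{F} fails, then {\it every} weak solution with finite
mass conserves it (Theorem \ref{sharp}). No further moment of $f_0$ is needed, nor any regularity or
monotonicity of $K$. The critical exponent for both kernels in \eqref{two} is therefore $2$, and there is no
gelation at $\alpha=2$.

\vip

We also weaken the sufficient condition \eqref{F} for arbitrary kernels (Theorem \ref{gel}).
The new condition covers the two gelation results of \cite{f} just mentioned, which had separate proofs,
as well as kernels to which neither applies. It comes from a local estimate, which is in turn
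an ingredient in the proof of necessity. Our results do not concern kernels vanishing on the diagonal.

\vip

We were guided by the formal analogy between the Burgers equation and \eqref{ce} with a diagonally dominant
$1$-homogeneous kernel (class I in the terminology of van Dongen-Ernst \cite{vde}), see
Herrmann-Niethammer-Vel\'azquez \cite{hnv}. The oscillations and instabilities described in \cite{hnv}
indicate that no maximum principle should be expected for the density. We work instead with the cumulated mass,
which we compare with explicit barriers, in the spirit of the viscosity solutions of Crandall-Lions \cite{cl}.

\section{Main results and proof of gelation}

Throughout the paper, $K:(0,\infty)^2\to[0,\infty)$ is symmetric and measurable, and
$M_1(f)=\int_0^\infty xf(\dd x)$. We use the same notion of solution as \cite{f}. For existence,
see Norris \cite[Theorem 4.1]{n}.

\begin{defi}
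A weak solution to \eqref{ce} is a measurable family $(f_t)_{t\geq0}$ of nonnegative measures on $(0,\infty)$
such that, for every $t\geq0$, $\int_0^t\iint K(x,y)f_s(\dd x)f_s(\dd y)\dd s<\infty$ and
\begin{equation}\label{we}
\int\psi\,\dd f_t=\int\psi\,\dd f_0+\frac12\int_0^t\iint\Delta_\psi(x,y)K(x,y)f_s(\dd x)f_s(\dd y)\dd s
\end{equation}
for every bounded measurable $\psi\geq0$. Here $\Delta_\psi(x,y)=\psi(x+y)-\psi(x)-\psi(y)$.
When $M_1(f_0)<\infty$, the solution is called gelling if
$T_{gel}=\inf\{t\geq0:M_1(f_t)<M_1(f_0)\}$ is finite.
\end{defi}

Our basic quantity is the mass carried by the clusters smaller than $a\in(0,\infty]$,
$$
m_t(a)=\int_{(0,a)}xf_t(\dd x).
$$
It is nondecreasing and left-continuous in $a$, and $m_t(\infty)=M_1(f_t)$.

\begin{rk}\label{mono}
Consider a weak solution with $M_1(f_0)<\infty$. Let $\psi(x)=x\chi(x)$, where $\chi:(0,\infty)\to[0,1]$ is
nonincreasing and vanishes for large $x$. Then
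\begin{equation}\label{delta}
-\Delta_\psi(x,y)=x[\chi(x)-\chi(x+y)]+y[\chi(y)-\chi(x+y)]\geq0,
\end{equation}
so that $t\mapsto\int\psi\,\dd f_t$ is finite, absolutely continuous and nonincreasing by \eqref{we}.
With $\chi=\indiq_{(0,a)}$, we see that $t\mapsto m_t(a)$ is continuous and nonincreasing for $a<\infty$.
By monotone convergence, it is also nonincreasing for $a=\infty$.
\end{rk}

Recall that $\ell$ is slowly varying if $\ell(\lambda x)/\ell(x)\to1$ as $x\to\infty$, for each $\lambda>0$.
Our first result characterizes gelation.

\begin{thm}\label{sharp}
Let $\ell:(0,\infty)\to(0,\infty)$ be continuous and slowly varying, with $\ell(x)\to\infty$ as $x\to\infty$.
Assume that for some $x_0>0$, $r>1$, $\eta\in(0,1]$ and $A\geq1$,
\begin{align}
K(x,y)&\geq A^{-1}y\,\ell(y)&&\hbox{if }\;x_0\leq x\leq y\leq rx,\label{A1}\\
K(x,y)&\leq A(1+x)^\eta y^{1-\eta}\ell(y)&&\hbox{if }\;0<x\leq y\;\hbox{ and }\;y\geq x_0.\label{A2}
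\end{align}
Let $(f_t)_{t\geq0}$ be any weak solution to \eqref{ce} with $M_1(f_0)<\infty$, and set
$$
J=\int_{x_0}^\infty\frac{\dd x}{x\sqrt{\ell(x)}}.
$$

(i) If $J<\infty$ and $f_0((x_0,\infty))>0$, then $T_{gel}<\infty$.

\vip

(ii) If $J=\infty$, then $M_1(f_t)=M_1(f_0)$ for all $t\geq0$.
\end{thm}

The convergence $\ell(\lambda x)/\ell(x)\to1$ is uniform in $\lambda\in[1,r]$, see \cite[Theorem 1.2.1]{bgt}.
Hence \eqref{A1} and \eqref{A2} imply that $H(a)/[a^2\ell(a)]$ lies between two positive constants for
$a\geq x_0$, and $J<\infty$ is equivalent to \eqref{F}. Point (i) is thus Fournier's theorem, which we
recover in Remark \ref{contains}. The new statement is (ii), and it is proved in Section \ref{nec}.

\begin{cor}\label{logs}
Let $K_0\geq0$ be symmetric, continuous and $1$-homogeneous, with $K_0(1,1)>0$ and $K_0(z,1)=O(z^\eta)$ as $z\to0$,
for some $\eta\in(0,1]$. Assume that, for some $\alpha>0$,
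$$
K_0(x,y)\log^\alpha(e+x\land y)\leq K(x,y)\leq K_0(x,y)\log^\alpha(e+x+y).
$$
Then a weak solution with $0<M_1(f_0)<\infty$ is gelling if and only if $\alpha>2$.
\end{cor}

\begin{proof}
Choose $x_0>0$ such that $f_0((x_0,\infty))>0$, and $r>1$ such that $K_0(\cdot,1)>0$ on $[1/r,1]$.
Since $K_0(x,y)=yK_0(x/y,1)$, the bounds \eqref{A1} and \eqref{A2} hold with $\ell(x)=\log^\alpha(e+x)$.
For this function, $J<\infty$ if and only if $\alpha>2$.
\end{proof}

The corollary applies to both kernels in \eqref{two}. With
$K_0(x,y)=(x\land y)(\frac{x\land y}{x\lor y}-\frac12)_+$, it extends \cite[Proposition 6(ii)]{f} from
$f_0=\delta_1$ to all initial conditions with finite mass.

\vip

We now drop all structural assumptions on $K$. The number $\tau(I)$ below plays the role of the time that a unit of mass
needs to leave the range of sizes $I$.

\begin{defi}
Let $I=[a,b)$ with $0<a<b\leq\infty$. A nonnegative measure $\nu$ on $(a,\infty)$ is admissible for $I$ if
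$$
K(x,y)\,\nu((x,x+y])\geq y\qquad\hbox{for all $x\leq y$ in $I$}.
$$
We denote by $\tau(I)$ the infimum of the total masses of the admissible measures, with $\inf\emptyset=\infty$, and we set
$$
D(a,b)=\inf\sum_k\sqrt{\tau([a_k,a_{k+1}))}.
$$
This infimum runs over the finite or infinite sequences $a=a_0<a_1<\dots$ such that $\bigcup_k[a_k,a_{k+1})=[a,b)$.
\end{defi}

Neither $\tau$ nor $D$ can increase when the interval is made smaller. For $b<\infty$, taking for $\nu$ a multiple
of $\indiq_{\{a<z<2b\}}\dd z/z$ gives the explicit bound
\begin{equation}\label{tau}
\tau([a,b))\leq\log\Big(\frac{2b}a\Big)\sup_{a\leq x\leq y<b}\frac{y}{K(x,y)\log(1+y/x)}.
\end{equation}

\begin{thm}\label{gel}
Any weak solution to \eqref{ce} with $M_1(f_0)<\infty$ satisfies
\begin{equation}\label{hl}
m_t(b)\leq m_s(a)+\frac{6D(a,b)^2}{t-s}\qquad\hbox{for all $0<a<b\leq\infty$ and $0\leq s<t$.}
\end{equation}
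In particular, if $D(a,\infty)<\infty$ and $f_0([a,\infty))>0$ for some $a>0$, then
\begin{equation}\label{tg}
T_{gel}\leq\frac{6D(a,\infty)^2}{\int_{[a,\infty)}xf_0(\dd x)}.
\end{equation}
\end{thm}

The proof combines the weighted Cauchy-Schwarz argument of \cite{emp} and \cite[Theorem 3]{f} with test functions of
the form $x\chi(x)$, as used in \cite[Proposition 7]{f}.

\begin{proof}
A partition of $[a,b)$ as in the definition of $D$ induces a finite partition of $[a,b')$ for each $b'\in(a,b)$,
and $m_t(b')\to m_t(b)$ as $b'\uparrow b$. We may thus assume that $b<\infty$ and that $[a,b)$ is divided into
finitely many intervals $I_k$. For each $k$, let $\nu_k$ be admissible for $I_k$, with total mass
$\tau_k\in(0,\infty)$. It suffices to prove \eqref{hl} with $\kappa=\sum_k\sqrt{\tau_k}$ in place of $D(a,b)$.

\vip

We apply Remark \ref{mono} with
$$
\chi(x)=\frac{\indiq_{\{x<b\}}}{\kappa}\sum_k\frac{\nu_k((x,\infty))}{\sqrt{\tau_k}},
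$$
which is nonincreasing and satisfies $\indiq_{(0,a)}\leq\chi\leq\indiq_{(0,b)}$. For $x\leq y$ in $I_k$,
\eqref{delta} and the admissibility of $\nu_k$ give
$$
-\Delta_\psi(x,y)K(x,y)\geq\frac{x\,\nu_k((x,x+y])K(x,y)}{\kappa\sqrt{\tau_k}}\geq\frac{xy}{\kappa\sqrt{\tau_k}}.
$$
Since $\Delta_\psi\leq0$ everywhere, $Z(\theta)=\int\psi\,\dd f_\theta$ satisfies, for a.e. $\theta$,
$$
-Z'(\theta)\geq\frac1{2\kappa}\sum_k\frac1{\sqrt{\tau_k}}\Big(\int_{I_k}xf_\theta(\dd x)\Big)^2
\geq\frac{[m_\theta(b)-m_\theta(a)]^2}{2\kappa^2},
$$
by the Cauchy-Schwarz inequality.

\vip

We may assume that $\xi=m_t(b)-m_s(a)$ is positive, and we put $B=[m_s(a),m_t(b)]$.
For $\theta\in[s,t]$, the interval $[m_\theta(a),m_\theta(b)]$ contains the point $Z(\theta)$. It also contains $B$,
by monotonicity in time. Its length is therefore at least $\xi+{\rm dist}(Z(\theta),B)$, whence
$$
\frac{t-s}{2\kappa^2}\leq\int_s^t\frac{-Z'(\theta)\,\dd\theta}{[\xi+{\rm dist}(Z(\theta),B)]^2}
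\leq\int_\rr\frac{\dd z}{[\xi+{\rm dist}(z,B)]^2}=\frac3\xi.
$$
This proves \eqref{hl}. For \eqref{tg}, use \eqref{hl} with $s=0$, $b=\infty$ and $t<T_{gel}$.
\end{proof}

\begin{rk}\label{contains}
Condition \eqref{F} implies that $D(a,\infty)<\infty$ for all $a>x_0$. Hence Theorem \ref{gel} gives gelation
whenever \cite[Theorem 3]{f} does.
\end{rk}

\begin{proof}
By \eqref{tau}, $\tau([a,ra))\leq r\log_2(2r)\,a^2/H(a)$. Thus $D(a,\infty)$ is at most a constant times
$\Sigma(a)=\sum_{k\geq0}r^ka\,[H(r^ka)]^{-1/2}$. Since
$$
\int_{x_0}^{rx_0}\Sigma(a)\frac{\dd a}a=\int_{x_0}^\infty\frac{\dd a}{\sqrt{H(a)}}<\infty,
$$
$D(a,\infty)$ is finite for a.e. $a\in(x_0,rx_0)$, and then for all $a>x_0$ by monotonicity.
Finally, if $f_0((x_0,\infty))>0$, then $f_0([a,\infty))>0$ for some $a>x_0$.
\end{proof}

The bound on $T_{gel}$ in \cite{f} is proportional to $M_1(f_0)/[\int(x-x_0)_+f_0(\dd x)]^2$.
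In \eqref{tg}, the mass of the large clusters appears with the power $-1$ instead of $-2$, and that of the small
clusters does not appear. The next example shows that the condition on $K$ is strictly weaker than \eqref{F}.

\begin{ex}\label{ex}
Let $\beta\geq0$ and $\alpha>1\lor\beta$, and assume that $K\geq K_{\alpha,\beta}$, where
$$
K_{\alpha,\beta}(x,y)=\frac{x+y}{(1+|\log(x/y)|)^\beta}\,\log^\alpha(e+x\land y).
$$
Then every weak solution with $0<M_1(f_0)<\infty$ is gelling.
\end{ex}

\begin{proof}
Fix $a>0$ and set $a_k=a\exp(2^k-1)$. If $a_k\leq x\leq y<a_{k+1}$, then $\log(y/x)\leq2^k$ and
$\log(e+x)\geq c2^k$, with $c>0$ depending only on $a$. Moreover $\log(1+y/x)\geq\frac12(1+\log(y/x))$.
By \eqref{tau},
$$
\tau([a_k,a_{k+1}))=O\big(2^k\,2^{k(\beta-1)_+}\,2^{-k\alpha}\big)=O\big(2^{-k(\alpha-(1\lor\beta))}\big).
$$
Hence $D(a,\infty)<\infty$ for every $a>0$.
\end{proof}

When $\alpha\leq2$, $K_{\alpha,\beta}$ does not satisfy \eqref{F}, because $H(a)\leq2a^2\log^\alpha(e+a)$.
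For $\beta=0$, we recover \cite[Proposition 7(ii)]{f} without its assumption
$\int_0^1x|\log x|f_0(\dd x)<\infty$. For $\beta\in(0,2)$ and $1\lor\beta<\alpha\leq2$, neither of the gelation
results of \cite{f} applies to $K_{\alpha,\beta}$. These kernels also show that Corollary \ref{logs} becomes false if
$K_0(z,1)=O(z^\eta)$ is weakened to $K_0(z,1)\to0$. We do not know whether $K_{\alpha,\beta}$ is gelling when
$1<\alpha\leq\beta\land2$.

\section{About necessity}\label{nec}

This section is devoted to Theorem \ref{sharp}(ii). We assume \eqref{A1}, \eqref{A2} and $J=\infty$, and we fix
a weak solution with $M=M_1(f_0)<\infty$.

\vip

The letters $C,C_1,C_2$ stand for positive constants {\it depending only on $A$, $r$ and $\eta$}, and $C$ may
change from line to line. We use two parameters $L\geq64$ and $V\geq1$. They are chosen at the end of the proof of
Lemma \ref{key}, in terms of $A,r,\eta$ only. We set $\omega=\eta/(20L)$.

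\vip

We first regularize $\ell$. By Karamata's representation theorem \cite[Theorem 1.3.1]{bgt}, there are $c>0$ and a
bounded measurable function $\e$, tending to $0$ at $+\infty$, such that $\rho(u)=c\exp(\int_0^u\e(v)\dd v)$
satisfies $\ell(e^u)\rho(u)^2\to1$ as $u\to\infty$. Choose $u_0\geq\log x_0$ such that
$$
|\e(u)|\leq\omega\quad\hbox{and}\quad\frac12\leq\ell(e^u)\rho(u)^2\leq2\qquad\hbox{for all $u\geq u_0$},
$$
and redefine $\rho(u)=\rho(u_0)$ for $u<u_0$. Then $\rho(u)\to0$ as $u\to\infty$ and, for all $u,v\in\rr$,
\begin{equation}\label{rho}
\rho(v)\leq e^{\omega|v-u|}\rho(u),\qquad\hbox{with}\quad e^{\omega|v-u|}\leq 2\;\hbox{ if }\;|v-u|\leq10L.
\end{equation}
Both $\rho$ and $u_0$ depend on $L$, but the constants $C,C_1,C_2$ will not depend on them. For $u\in\rr$ and $t\geq0$, we set
$$
Y(u)=\int_0^u\rho(v)\dd v\qquad\hbox{and}\qquad P(u,t)=m_t(e^u)\in[0,M].
$$
We have $Y(-\infty)=-\infty$, and $J=\infty$ means that $Y(+\infty)=+\infty$.
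The function $P$ is continuous in $t$, and nondecreasing and left-continuous in $u$. It is
therefore jointly lower semicontinuous.

\vip

Let us explain the strategy. Formally, $-\partial_tP$ is comparable to $(\partial_uP/\rho)^2$. For $V$ large,
the barrier $\delta Y(u)-V\delta^2t+{\rm const}$ should then be unable to touch $P$ from below, and the mass lost up to
time $t$ should be at most $V\delta^2t$, for every $\delta>0$. The difficulty is that the true flux through the size $e^u$
involves clusters larger than $e^u$, and a contact from below gives no upper bound on their mass.
We will show that either Theorem \ref{gel} supplies such a bound, which leads to a contradiction, or a steeper barrier
touches $P$ nearby. The second alternative cannot be repeated too many times, because the mass is finite.

\vip

We start with two estimates, which follow from \eqref{A1} and \eqref{A2} respectively.

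\begin{lem}\label{est}
(i) For $u_0\leq u\leq v$ and $0\leq s<t$,
$$
P(v,t)\leq P(u,s)+C\,\frac{(1+v-u)^2}{t-s}\,\sup_{[u,v]}\rho^2.
$$

(ii) For $v\geq u_0+2$, the function $Z_v(s)=\int_{v-1}^vP(z,s)\dd z$ is absolutely continuous and satisfies
$-Z_v'(s)\leq C\rho(v)^{-2}E_v(s)F_v(s)$ for a.e. $s$, where $E_v$ and $F_v$ are the nonnegative functions
\begin{align*}
E_v(s)&=Me^{-\eta v}+\eta\int_0^\infty e^{-\eta h}\,[Z_v(s)-P(v-1-h,s)]\,\dd h,\\
F_v(s)&=\frac\eta2\int_{-2}^\infty e^{-\eta h/2}\,[P(v+h,s)-P(v-2,s)]\,\dd h.
\end{align*}
\end{lem}

\begin{proof}
Point (i) is clear if $u=v$. Otherwise, divide $[e^u,e^v)$ into at most $1+(v-u)/\log r$ intervals $[a,b)$ with $b\leq ra$.
By \eqref{tau} and \eqref{A1}, each of them satisfies $\tau([a,b))\leq C\sup_{[u,v]}\rho^2$.
It remains to apply \eqref{hl}.

\vip

For (ii), observe that $Z_v(s)=\int\psi\,\dd f_s$, where $\psi(x)=x\chi(x)$ and
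$\chi(x)=1\land(v-\log x)_+$. We claim that for $x\leq y$,
\begin{equation}\label{loss}
-\Delta_\psi(x,y)\leq4\psi(x)\indiq_{\{y\geq e^{v-2}\}}.
\end{equation}
If $y<e^{v-2}$, then $x+y<e^{v-1}$ and $\Delta_\psi(x,y)=0$. In general, the first term in \eqref{delta} is at
most $\psi(x)$. The second term vanishes if $y\geq e^v$, and it is at most $y\chi(y)\leq e\psi(x)$ if $y\leq ex$.
In the remaining case $ex<y<e^v$, we have $\chi(x)=1$, and this term is at most $y\log(1+x/y)\leq x=\psi(x)$.
This proves \eqref{loss}.

\vip

For $y\geq e^{v-2}$, \eqref{rho} and $2\omega\leq\eta/2$ give $\ell(y)\leq C\rho(v)^{-2}(ye^{-v})^{\eta/2}$.
If also $x\leq y$, we deduce from \eqref{A2} that
$$
K(x,y)\leq C\rho(v)^{-2}\,(1+x^\eta)e^{-\eta v}\;y\,(ye^{-v})^{-\eta/2}.
$$
By \eqref{we}, \eqref{loss} and symmetry, for a.e. $s$,
$$
-Z_v'(s)\leq\frac C{\rho(v)^2}\Big(\int(1+x^\eta)e^{-\eta v}\psi(x)f_s(\dd x)\Big)
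\Big(\int_{[e^{v-2},\infty)}(ye^{-v})^{-\eta/2}\,yf_s(\dd y)\Big).
$$
Since $(ye^{-v})^{-\eta/2}=\frac\eta2\int_{-2}^\infty e^{-\eta h/2}\indiq_{\{y<e^{v+h}\}}\dd h$ for
$y\geq e^{v-2}$, the second integral equals $F_v(s)$. For $x<e^v$, we have
$(xe^{-v})^\eta\leq\eta\int_0^\infty e^{-\eta h}\indiq_{\{x\geq e^{v-1-h}\}}\dd h$. Moreover,
$$
\int_{[e^{v-1-h},\infty)}\psi\,\dd f_s=Z_v(s)-P(v-1-h,s)\qquad\hbox{for $h\geq0$},
$$
and $\int\psi\,\dd f_s\leq M$. Hence the first integral is at most $E_v(s)$.
\end{proof}

For $\delta>0$, we introduce
$$
W_\delta(u,t)=P(u,t)-\delta Y(u)+V\delta^2t\qquad\hbox{and}\qquad\sigma(u,\delta)=\frac{L\rho(u)}{V\delta}.
$$
The function $W_\delta$ is lower semicontinuous and tends to $+\infty$ as $u\to-\infty$, uniformly in $t\geq0$.
It thus attains its minimum on every set of the form $(-\infty,U]\times[t_1,t_2]$.

\begin{defi}
A triple $(u,t,\delta)$ is a contact if $t\geq\sigma(u,\delta)$ and
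$$
W_\delta(v,s)\geq W_\delta(u,t)\qquad\hbox{for all $v\leq u$ and all $s\in[t-\sigma(u,\delta),t]$.}
$$
\end{defi}

Taking $v=u$ and $s=t-\sigma(u,\delta)$, we see that every contact satisfies
\begin{equation}\label{size}
L\delta\rho(u)\leq M.
\end{equation}
The following lemma is the core of the proof.

\begin{lem}\label{key}
One can choose $L$ and $V$, depending only on $A,r,\eta$, in such a way that the following holds.
If $(u,t,\delta)$ is a contact and
\begin{equation}\label{large}
u\geq u_0+10L,\qquad Me^{-\eta(u-L)}\leq\delta\rho(u),
\end{equation}
then there is a contact $(u',t',4\delta)$ with $u'\in[u-10L,u]$.
\end{lem}

\begin{proof}
We write $\sigma=\sigma(u,\delta)$ and $\mu=\delta\rho(u)$, so that
\begin{equation}\label{units}
V\delta^2\sigma=L\mu\qquad\hbox{and}\qquad\frac{\sigma\mu}{\rho(u)^2}=\frac LV.
\end{equation}
We also set $p(j,s)=[P(u+j,s)-P(u,t)]/\mu$, which is nondecreasing in $j\in\rr$.
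Since $(u,t,\delta)$ is a contact and $Y(u)-Y(u-i)\leq ie^{\omega i}\rho(u)$ for $i\geq0$,
\begin{equation}\label{low}
p(-i,s)\geq L\,\frac{t-s}\sigma-ie^{\omega i}\qquad\hbox{for all $i\geq0$ and $s\in[t-\sigma,t]$.}
\end{equation}

{\it Step 1.} Let $(u',t')$ minimize $W_{4\delta}$ on $(-\infty,u]\times[t-\sigma,t]$. Put
$q=P(u',t')-P(u,t)$ and $d=Y(u)-Y(u')\geq0$. The inequalities $W_{4\delta}(u',t')\leq W_{4\delta}(u,t)$ and
$W_\delta(u',t')\geq W_\delta(u,t)$ read
$$
q+4\delta d-16V\delta^2(t-t')\leq0\leq q+\delta d-V\delta^2(t-t').
$$
With \eqref{units}, they give $q\leq16L\mu$ and $3\delta d\leq15L\mu$, that is, $d\leq5L\rho(u)$.
Since $\rho\geq\rho(u)/2$ on $[u-10L,u]$, we get $u'\geq u-10L$, and then $\sigma(u',4\delta)\leq\sigma/2$
by \eqref{rho}.

\vip

If $t'\geq t-\sigma/2$, then $[t'-\sigma(u',4\delta),t']\subset[t-\sigma,t]$, so that $(u',t',4\delta)$ is a
contact and we are done. From now on we assume that $t'<t-\sigma/2$, and we look for a contradiction on the
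time interval $S=[t-\sigma/4,t]$.

\vip

{\it Step 2.} We bound the mass of the larger clusters:
\begin{equation}\label{up}
p(j,s)\leq CVL\,e^{\eta j/4}\qquad\hbox{for all $j\geq-2$ and $s\in S$.}
\end{equation}
By monotonicity, it is enough to treat $j\geq0$. We apply Lemma \ref{est}(i) between $(u',t')$ and $(u+j,s)$, which is
allowed because $u'\geq u_0$. We have $s-t'\geq\sigma/4$, and $\rho\leq2e^{\omega j}\rho(u)$ on $[u',u+j]$.
Recalling that $q\leq16L\mu$ and using \eqref{units}, we find
$$
p(j,s)\leq16L+C(1+10L+j)^2e^{2\omega j}\,\frac{\rho(u)^2}{\sigma\mu}\leq CVL(1+j)^2e^{2\omega j}.
$$
This implies \eqref{up}, since $2\omega\leq\eta/8$.

\vip

{\it Step 3.} For $w\in[0,L]$, we define
$$
G_w(s)=\int_{-w-1}^{-w}p(j,s)\dd j\qquad\hbox{and}\qquad
\Phi_w=L+\sup_{s\in S}\int_{-2}^\infty e^{-\eta h/2}\,[p(h-w,s)]_+\,\dd h,
$$
and we prove that
\begin{equation}\label{gron}
G_w(s)\leq C_1L\Big[\exp\Big(\frac{C_2L\Phi_w}V\Big)-1\Big]\qquad\hbox{for all $s\in S$.}
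\end{equation}
We use Lemma \ref{est}(ii) with $v=u-w\geq u_0+2$, for which $Z_v(s)=P(u,t)+\mu G_w(s)$.
By \eqref{large}, $Me^{-\eta v}\leq\mu$. Together with \eqref{low}, this gives, for $s\in S$,
\begin{align*}
0\leq\frac{E_v(s)}\mu&\leq1+\eta\int_0^\infty e^{-\eta h}\,[G_w(s)-p(-w-1-h,s)]\,\dd h\\
&\leq G_w(s)+1+\eta\int_0^\infty e^{-\eta h}(L+1+h)e^{\omega(L+1+h)}\dd h\;\leq\;G_w(s)+C_1L.
\end{align*}
In the last inequality, we used that $\omega\leq\eta/2$ and $e^{\omega(L+1)}\leq2$. Next, \eqref{low} gives
$-p(-w-2,s)\leq2(L+2)$, whence $F_v(s)\leq C\mu\Phi_w$. Since $\rho(v)\geq\rho(u)/2$, we conclude with \eqref{units} that
for a.e. $s\in S$,
$$
-G_w'(s)\leq\frac{C_2\,\mu\,\Phi_w}{\rho(u)^2}\,[G_w(s)+C_1L]=\frac{C_2L\Phi_w}{V\sigma}\,[G_w(s)+C_1L].
$$
As $G_w(t)\leq p(0,t)=0$, the Gronwall lemma, applied backward from time $t$, yields \eqref{gron}.

\vip

{\it Step 4.} We first take $w=0$. By \eqref{up}, $\Phi_0\leq CVL$, so that $V$ cancels in \eqref{gron}. Hence
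\begin{equation}\label{gam}
p(-1,s)\leq G_0(s)\leq\Gamma_L\qquad\hbox{for all $s\in S$},
\end{equation}
where $\Gamma_L=C_1L\exp(CL^2)$ does not depend on $V$.

\vip

{\it Step 5.} We now take $w=L/16$. In the integral defining $\Phi_w$, we bound $p(h-w,s)$ by $\Gamma_L$ when
$h\leq w-1$, thanks to \eqref{gam}, and by $p(h,s)\leq CVLe^{\eta h/4}$ when $h>w-1$, thanks to \eqref{up}.
We get $\Phi_w\leq C(L+\Gamma_L)+CVLe^{-\eta L/64}$, and so
$$
\frac{C_2L\Phi_w}V\leq CL^2e^{-\eta L/64}+\frac{CL(L+\Gamma_L)}V.
$$
We choose $L\geq64$ such that the first term on the right is at most $\frac12\log(1+\frac1{16C_1})$, and then
$V\geq1$ such that the second term obeys the same bound. These choices depend only on $A,r,\eta$.
By \eqref{gron}, $G_w\leq L/16$ on $S$. But \eqref{low} gives
$$
G_w\Big(t-\frac\sigma4\Big)\geq p\Big(-w-1,t-\frac\sigma4\Big)\geq\frac L4-2\Big(\frac L{16}+1\Big)
=\frac L8-2>\frac L{16}.
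$$
This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
We fix $L$ and $V$ as in Lemma \ref{key}, as well as $T>0$ and $\delta>0$.

\vip

{\it Step 1.} We show that there is $u_2$ such that no triple $(u,t,\delta)$ with $u\geq u_2$ is a contact.

\vip

For $u\geq0$, we have $\rho(u)\geq\rho(0)e^{-\omega u}$, and $\omega<\eta$. Hence there is $u_1>0$ such that
\eqref{large} holds for all $u\geq u_1$, and this remains true if $\delta$ is replaced by a larger number.
Let $(u,t,\delta)$ be a contact with $u\geq2u_1$, and let $k=\lfloor u/(20L)\rfloor$.
Since $u-10Lk\geq u/2\geq u_1$, we can apply Lemma \ref{key} $k$ times in a row. We obtain a contact
$(u^*,t^*,4^k\delta)$ with $u^*\in[u/2,u]$. By \eqref{size}, and because $\omega\leq1/(20L)$,
$$
M\geq L\,4^k\delta\,\rho(u^*)\geq\frac{L\delta\rho(0)}4\Big(\frac4e\Big)^{u/(20L)}.
$$
As $4>e$, this bounds $u$ from above.

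\vip

{\it Step 2.} For $U>0$, let $(u_U,t_U)$ minimize $W_\delta$ on $(-\infty,U]\times[0,T]$.
From $W_\delta(u_U,t_U)\leq W_\delta(U,T)$, we get
\begin{equation}\label{fin}
P(u_U,t_U)+\delta[Y(U)-Y(u_U)]\leq M_1(f_T)+V\delta^2T.
\end{equation}
Both terms on the left are nonnegative. Since $Y(+\infty)=+\infty$, it follows that $u_U\to\infty$ as $U\to\infty$.
This is the only place where $J=\infty$ is used.

\vip

If $t_U\geq\sigma(u_U,\delta)$, then $(u_U,t_U,\delta)$ is a contact. By Step 1, we thus have
$t_U<\sigma(u_U,\delta)$ for all large $U$, and $t_U\to0$ because $\rho(u_U)\to0$. Consequently, for each $v\in\rr$,
$$
\liminf_{U\to\infty}P(u_U,t_U)\geq\lim_{U\to\infty}P(v,t_U)=P(v,0).
$$
Inserting this in \eqref{fin} and letting $v\to\infty$, we find
$$
M_1(f_0)\leq M_1(f_T)+V\delta^2T.
$$
Since $V$ does not depend on $\delta$, we may let $\delta\to0$, which gives $M_1(f_0)\leq M_1(f_T)$.
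The reverse inequality is contained in Remark \ref{mono}.
\end{proof}

\end{document}
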